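\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pro}[thm]{Problem}

\title{Short proofs for satisfying sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $f_1,\ldots,f_s$ is satisfying if any families $\F_1,\ldots,\F_s\subset[n]^k$ with $|\F_i|>f_i$ have pairwise disjoint representatives. Kupavskii and Popova proved that the sequences $in^{k-1}$ and $\min\{s-1,i+C\sqrt{s\log s}\}n^{k-1}$ are satisfying under suitable conditions on the parameters. We give short proofs of both theorems, in wider ranges. The only combinatorial results that we use without proof are the theorems of Hall and Egerv\'ary on bipartite matchings. One of the arguments also proves, in a few lines, the Aharoni--Howard conjecture for all $n$, $k$ and $s$.
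\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. Two tuples in $[n]^k$ are \emph{disjoint} if they differ in every coordinate, and $n$ pairwise disjoint tuples form a \emph{perfect matching}. A \emph{rainbow matching} for $\F_1,\ldots,\F_s\subset[n]^k$ is a choice of pairwise disjoint $F_1\in\F_1,\ldots,F_s\in\F_s$. A sequence $f_1,\ldots,f_s$ is \emph{satisfying} if such a choice exists whenever $|\F_i|>f_i$ for all $i$. Throughout, $n\ge s$, and $\log$ is the natural logarithm.

Aharoni and Howard \cite{AH} conjectured that the constant sequence $(s-1)n^{k-1}$ is satisfying. This is a rainbow $k$-partite relative of the Erd\H os Matching Conjecture \cite{E}. They proved it for $k\le3$, Lu and Yu \cite{LY} for $n>3(s-1)(k-1)$, and Kiselev and Kupavskii \cite{KK} for $s>470$. The last paper ends with two asymmetric versions.

\begin{conj}[\cite{KK}]\label{conj}
The sequence $in^{k-1}$ is satisfying, and so is the sequence $\min\{s-1,i+C\sqrt{s\log s}\}n^{k-1}$ for a suitable constant $C$.
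\end{conj}

The two main results of Kupavskii and Popova \cite{KP} address these two sequences, and we reprove both. They showed that the first sequence is satisfying for $n\ge\max\{2^8s^{3/2}\log_2^{3/2}(sk),\,8s^2\}$. We obtain this with no condition on $k$.

\begin{thm}\label{thmap}
The sequence
$$f_i=(i-1)n^{k-1}+4(s-1)^2n^{k-2}+288(s-1)^3n^{k-3}$$
is satisfying. In particular, the sequence $in^{k-1}$ is satisfying for $n\ge8s^2$.
\end{thm}

The first assertion appears in \cite{KP} with $2^{15}s^3\log_2^3(sk)$ in place of $288(s-1)^3$. The proof there uses spread approximations, and hence the spread lemma. Our proof, in Section~\ref{secprice}, builds the $s$ tuples one coordinate at a time and settles conflicts by a maximum-weight assignment. In its simplest form, the argument gives the conjecture of Aharoni and Howard in full. As far as we know, this was open for small $s$.

\begin{thm}\label{thmah}
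The constant sequence $f_i=(s-1)n^{k-1}$ is satisfying.
\end{thm}

The second sequence in Conjecture~\ref{conj} is not satisfying when $k$ is too large \cite{KP}. The positive result of \cite{KP} for this sequence is the last sentence of the next theorem, except that their $s_0$ depends on $C$. Put
$$\sigma=(s-1)\big(1-(1-1/n)^{k-1}\big).$$

\begin{thm}\label{thmtr}
There is an absolute constant $s_0$ such that for $s>s_0$ and
$$\Delta\ge\max\big\{20\sqrt{s\log s},\ \sigma+10\sqrt{s\log s}\big\}$$
the sequence $f_i=\min\{s-1,i+\Delta\}n^{k-1}$ is satisfying. In particular, one can take $\Delta=C\sqrt{s\log s}$ whenever $C\ge20$ and $n>\frac{3k}{C}\sqrt{s/\log s}$.
\end{thm}

The last sentence follows from the first, because its hypothesis gives $\sigma\le sk/n<\frac C3\sqrt{s\log s}$.

The proof in \cite{KP} has three cases. It uses a structure theorem for families that meet a random perfect matching in an almost constant number of tuples, spread approximations, and two probabilistic estimates from \cite{KK}. Our proof, in Section~\ref{secproof}, treats small and large $n$ together and never determines the structure of the families. The main new step is a rounding lemma (Section~\ref{secround}), which replaces both the structure theorem and the spread approximations. The one tail bound that we need is proved in Section~\ref{secconc}.

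Several parts of this proof come from earlier work. The use of concentration on a random matching goes back to Frankl and Kupavskii \cite{FK}. Averaging over violations of Hall's condition is from \cite{KK}, where it is remarked that this handles truncation at $s-1+\varepsilon$. As in \cite{KP}, we average over the large families only, and we finish by forcing one exceptional tuple into the matching.

The only later work on these sequences that we know of is by Saengrungkongka \cite{Sa}, who improved the bound for untruncated progressions $(i-1)n^{k-1}+c$ when $k$ is fixed and $s$ is well above $\sqrt n$. Those results require $c>n^{k-1}$, and they imply neither of the two results of \cite{KP} considered here.

\section{Prices: proofs of Theorems~\ref{thmap} and~\ref{thmah}}\label{secprice}

Here and in Section~\ref{secproof} we put $t=s-1$. The following lemma is a form of duality for the assignment problem. As in \cite{SS}, we think of $v_i(a)$ as the worth of item $a$ to player $i$, and of $p_i$ as the price that this player pays.

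\begin{lem}\label{lemprice}
Let $I,A$ be finite sets with $|I|\le|A|$, and let $v_i(a)\ge0$ for $i\in I$, $a\in A$. Then there are distinct $a_i\in A$ and numbers $u_i,p_i\ge0$ such that for every $i\in I$
$$v_i(a_i)=u_i+p_i\qquad\text{and}\qquad\sum_{a\in A}v_i(a)\le|A|u_i+\sum_{j\in I}p_j.$$
\end{lem}

\begin{proof}
Choose distinct $a_i$ maximizing $\sum_iv_i(a_i)$. Egerv\'ary's theorem \cite{Eg} states that this maximum equals $\sum_iu_i+\sum_ap(a)$ for some $u_i,p(a)\ge0$ that satisfy $v_i(a)\le u_i+p(a)$ for all $i,a$. The equality forces $v_i(a_i)=u_i+p(a_i)$ for all $i$, and $p(a)=0$ for all unassigned $a$. Put $p_i=p(a_i)$ and sum the inequalities over $a$.
\end{proof}

Both proofs use the following process. There are $s$ players and $k$ rounds. In each round the players receive distinct elements of $[n]$, and player $i$ uses the element received as the next coordinate of a tuple $F_i$. The resulting tuples are pairwise disjoint.

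Let $\mu_i$ be the probability that a uniformly random completion of the coordinates received so far by player $i$ lies in $\F_i$. Initially $\mu_i=|\F_i|/n^k$. After the last round $\mu_i\in\{0,1\}$, and we have a rainbow matching if all $\mu_i$ are positive. (This is the setting of the method of conditional expectations \cite{ES}.) Within a round, let $d_i(a)$ be the value that $\mu_i$ would take if player $i$ received $a$, and let $\mu_i'$ be the value it actually takes. Then
$$\sum_{a\in[n]}d_i(a)=n\mu_i.$$

\begin{proof}[Proof of Theorem~\ref{thmah}]
In each round, assign the elements by Lemma~\ref{lemprice} with $v_i=d_i$. With $P=\sum_jp_j$, we have $\mu_j\le u_j+P/n$ and $\mu_j'=u_j+p_j$ for all $j$. Hence, for every $i$,
$$(n-s)\mu_i+\sum_{j=1}^s\mu_j\ \le\ (n-s)u_i+\sum_{j=1}^su_j+P\ \le\ (n-s)\mu_i'+\sum_{j=1}^s\mu_j'.$$
So the quantity on the left never decreases. Initially it exceeds $s-1$, since all $\mu_j>(s-1)/n$. If $\mu_i=0$ at the end, then it is at most $s-1$, a contradiction.
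\end{proof}

For Theorem~\ref{thmap}, the small families need priority. We put the players in a queue and let them take very good elements for free, at the cost of going to the back. When a player ahead of $i$ does this, $n\mu_i$ drops by at most $1$, and $i$ moves up one place. This accounts for the term $(i-1)n^{k-1}$. The other two terms cover all remaining losses.

\begin{proof}[Proof of Theorem~\ref{thmap}]
The case $s=1$ is trivial. If $n<6t$, then $f_i>n^k$ and there is nothing to prove. So let $n\ge6t\ge6$. Define thresholds and scaling factors
$$\theta_0=\frac tn+\frac{72t^2}{n^2},\quad\theta_1=\frac{9t}n,\quad\theta_2=1,\qquad\lambda_0=\frac{\theta_0}3,\quad\lambda_1=\theta_1,\quad\lambda_2=\theta_2.$$
They are chosen so that the numbers $c_\ell=2t\theta_\ell+6t\lambda_\ell$ satisfy
\begin{equation}\label{eqconst}
f_i/n^{k-1}=i-1+c_0,\qquad n\theta_0=t+c_1,\qquad n\theta_1=t+c_2.
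\end{equation}
Each player $i$ has a \emph{level} $\ell(i)$, initially $0$. The queue is initially $1,\ldots,s$. A round consists of three steps.
\begin{enumerate}
\item In the order of the queue, each player $i$ takes an element $a$ with $d_i(a)>\theta_{\ell(i)}$, if one is still available. Players who do so are \emph{promoted}, and they pay $p_i=0$.
\item The other players receive elements from those that remain, and pay for them, according to Lemma~\ref{lemprice} with $v_i=d_i/\lambda_{\ell(i)}$.
\item The promoted players go up one level and move to the back of the queue.
\end{enumerate}
Since $\theta_2=1$, nobody is promoted more than twice.

Consider a round in which player $i$ has level $\ell$ and is not promoted, while $m$ players ahead of $i$ and $m'$ players behind $i$ are promoted. Apart from the $m$ elements taken ahead of $i$, every $a$ has $d_i(a)\le\theta_\ell$. In particular, $\mu_i'\le\theta_\ell$. Lemma~\ref{lemprice} gives $n\mu_i\le m+m'\theta_\ell+\lambda_\ell(nu_i+\sum_jp_j)$ and $\mu_i'=\lambda_\ell(u_i+p_i)$. Therefore
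\begin{equation}\label{eqround}
n\mu_i'-n\mu_i\ \ge\ \lambda_\ell\Big((n-1)p_i-\sum_{j\ne i}p_j\Big)-m-m'\theta_\ell.
\end{equation}

Let $R$ be the largest total amount paid by one player during the whole process. Fix a player $i$ and a level $\ell$ that $i$ reaches. Call the rounds that $i$ both starts and finishes at level $\ell$ the \emph{$\ell$-th stage} of $i$, and let $q_\ell$ be the amount that $i$ pays in them. By \eqref{eqconst}, on reaching level $\ell$ we have $n\mu_i>r+c_\ell$, where $r\le t$ is the number of players then ahead of $i$. During the stage nobody overtakes $i$, so the numbers $m$ add up to at most $r$. The numbers $m'$ add up to at most $2t$, and the other players pay at most $tR$. Summing \eqref{eqround}, we find that at the end of the stage, even an empty one,
\begin{equation}\label{eqstage}
n\mu_i>\lambda_\ell\big((n-1)q_\ell-t(R-6)\big).
\end{equation}
If $R\le6$, then \eqref{eqstage} for the last stage of each player shows that all $\mu_i$ are positive at the end, as required.

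Suppose that $R>6$, and let $i$ be a player who paid $R=q_0+q_1+q_2$, where $q_\ell=0$ for a level that is not reached. At the end of a nonempty stage we have $\mu_i\le\theta_\ell$, so \eqref{eqstage} gives
$$(n-1)q_\ell\le n\theta_\ell/\lambda_\ell+t(R-6).$$
This also holds when $q_\ell=0$. Adding the three inequalities gives $(n-1)R\le5n+3t(R-6)$, that is, $(n-1-3t)(R-6)\le6-n$. The left side is positive and the right side is not, a contradiction.

Finally, if $n\ge8s^2$, then $4t^2/n<\frac12$ and $288t^3/n^2\le\frac92\cdot\frac{t^3}{(t+1)^4}\le\frac92\cdot\frac{27}{256}<\frac12$. So $f_i\le in^{k-1}$, which gives the second assertion.
\end{proof}

\section{Concentration}\label{secconc}

From now on, $\M$ is a uniformly random perfect matching in $[n]^k$. It contains any given tuple with probability $n^{1-k}$. Norms and inner products of functions are those of $L^2$ with respect to the uniform probability measure.

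A tail bound like the one below is proved in \cite{KK} with martingales. We derive it instead from the permanent inequality of Carlen, Lieb and Loss \cite{CLL}; see \cite{Eb} for a similar application to a single permutation. The proof of their inequality given here is the usual argument for Banach's theorem on symmetric multilinear forms \cite{Ba}. That Banach's theorem implies the inequality was noted by Roos \cite{Ro}.

\begin{lem}\label{lemconc}
Let $s$ be sufficiently large, and let $n,k$ be any positive integers. If $\F\subset[n]^k$ and $\xi=|\F\cap\M|$ satisfies $\E\xi\le s$, then
$$\E e^{\xi/2}\le e^s\qquad\text{and}\qquad\Pp\big[|\xi-\E\xi|\ge8\sqrt{s\log s}\,\big]\le2s^{-8}.$$
\end{lem}

\begin{proof}
Generate $\M=\{M_1,\ldots,M_n\}$ by $M_a=(\omega_1(a),\ldots,\omega_k(a))$, where the $\omega_j$ are independent uniform permutations of $[n]$. We first show that for nonnegative functions $\phi_a$ on $[n]^k$
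\begin{equation}\label{eqcll}
\Lambda(\phi_1,\ldots,\phi_n):=\E\prod_{a=1}^n\phi_a(M_a)\le\prod_{a=1}^n\|\phi_a\|.
\end{equation}
Let $k=1$. The form $\Lambda$ is symmetric and multilinear. Let $N$ be its maximum on nonnegative unit vectors, and take a maximizer with $\sum_a\E\phi_a$ as large as possible. Suppose that two of the functions differ, say $\phi_1\ne\phi_2$, and put $h_\pm=(\phi_1\pm\phi_2)/2$. Then $0<\|h_+\|<1$ and
$$\Lambda(h_+,h_+,\phi_3,\ldots)=N+\Lambda(h_-,h_-,\phi_3,\ldots)\ge N-N\|h_-\|^2=N\|h_+\|^2.$$
Replacing both $\phi_1$ and $\phi_2$ by $h_+/\|h_+\|$ thus gives a maximizer with a larger sum, which is impossible. So all $\phi_a$ coincide, and $N=\prod_b\phi_1(b)\le1$ by the AM--GM inequality. For $k>1$, fix $\omega_1,\ldots,\omega_{k-1}$ and apply the case $k=1$ to $\omega_k$. This replaces $\phi_a$ by the function $y\mapsto(\frac1n\sum_b\phi_a(y,b)^2)^{1/2}$ on $[n]^{k-1}$, which has the same norm. So \eqref{eqcll} follows by induction.

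Now take all $\phi_a=e^{\beta\one_\F}$ with $|\beta|\le1/2$. Since $e^{2\beta}\le1+2\beta+4\beta^2$, we get
$$\E e^{\beta\xi}\le\Big(1+(e^{2\beta}-1)\frac{\E\xi}n\Big)^{n/2}\le\exp\big(\beta\,\E\xi+2\beta^2s\big).$$
The first bound follows with $\beta=1/2$. The second follows from Markov's inequality with $\beta=\pm2\sqrt{(\log s)/s}$.
\end{proof}

\section{Rounding}\label{secround}

For a function $g$ on $[n]^k$, write $g(\M)=\sum_{x\in\M}g(x)$. Call $g$ \emph{additive} if it has the form $g_1(x_1)+\ldots+g_k(x_k)$. In that case $g(\M)$ is the same for all perfect matchings. The next lemma is an approximate converse that preserves integrality. It is in the spirit of the Friedgut--Kalai--Naor theorem \cite{FKN} (see also \cite{Fi}), but we do not need to describe the approximating function.

\begin{lem}\label{lemround}
Let $n\ge3$ and $g:[n]^k\to\Z$, and suppose that $V:=\Var g(\M)\le n/160$. Then there is an additive function $z:[n]^k\to\Z$ such that
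$$\sum_{x\in[n]^k}|g(x)-z(x)|\le50Vn^{k-1}.$$
\end{lem}

\begin{proof}
Write $g(x)=\sum_jg_j(x_j)+u(x)$, where $u$ is orthogonal to all additive functions. Let $T$ be the operator that averages a function over the tuples disjoint from a given one. A product $\prod_j\phi_j(x_j)$ in which $d$ factors have mean zero and the others equal $1$ is an eigenfunction of $T$ with eigenvalue $(-1/(n-1))^d$. There is an orthogonal basis of such products, and those with $d\le1$ span the additive functions. Hence $\langle u,Tu\rangle\ge-(n-1)^{-3}\|u\|^2$, and
$$V=\E\big[u(\M)^2\big]=n\|u\|^2+n(n-1)\langle u,Tu\rangle\ge\frac n2\|u\|^2.$$
In particular, $4\pi^2\|u\|^2\le1/2$.

Take independent uniform $x,y\in[n]^k$ and write $g_j(x_j)-g_j(y_j)=z_j+r_j$, where $z_j$ is the nearest integer, with ties broken towards $0$. The variables $r_j$ are independent and symmetric, $|r_j|\le1/2$, and
\begin{equation}\label{eqint}
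g(x)-g(y)-\sum_jz_j=u(x)-u(y)+\sum_jr_j.
\end{equation}
The left side is an integer, so
$$\prod_j\E\cos(2\pi r_j)=\E\cos\Big(2\pi\sum_jr_j\Big)=\E\cos\big(2\pi(u(x)-u(y))\big)\ge1-4\pi^2\|u\|^2\ge e^{-8\pi^2\|u\|^2}.$$
The $j$-th factor equals $|\E e^{2\pi\mathrm i g_j(x_j)}|^2$ and so is nonnegative. It is at most $\exp(-8\E r_j^2)$, because $\cos(2\pi r)\le1-8r^2$ for $|r|\le1/2$. Therefore
$$\E\Big(\sum_jr_j\Big)^2=\sum_j\E r_j^2\le\pi^2\|u\|^2.$$
It follows that the second moment of \eqref{eqint} is at most $(\sqrt2+\pi)^2\|u\|^2\le50V/n$. Fix a $y$ for which this bound holds on average over $x$, and put $z(x)=g(y)+\sum_jz_j$. This function is additive and integer-valued. Since $|g-z|\le(g-z)^2$, it has the required property.
\end{proof}

\section{Random matchings: proof of Theorem~\ref{thmtr}}\label{secproof}

Put $D=\sqrt{s\log s}$. We assume that $s$ is large, and all implied constants are absolute. If $\Delta\ge t$, then Theorem~\ref{thmah} applies. So let $\Delta<t$, which gives
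\begin{equation}\label{eqrho}
t(1-1/n)^{k-1}=t-\sigma\ge10D.
\end{equation}

Suppose that families with $|\F_i|=\lfloor f_i\rfloor+1$ have no rainbow matching. Let $L=\{i\in[s]:i+\Delta\ge t\}$ be the set of indices of the large families, so that $|L|\ge20D$. Define
$$\U=\bigcup_{i=1}^s\F_i,\qquad\eta=|\U\cap\M|,\qquad\xi_i=|\F_i\cap\M|.$$
Then $\min\{t,i+\Delta\}<\E\xi_i\le s$, and $\E\eta=|\U|/n^{k-1}=t+\varepsilon$ for some $\varepsilon>0$. By Hall's theorem, for every perfect matching $\M$ there is a nonempty $I\subset[s]$ with
\begin{equation}\label{eqhall}
\Big|\M\cap\bigcup_{i\in I}\F_i\Big|<|I|.
\end{equation}
We first deduce that $\eta$ is almost constant.

\begin{cla}\label{clavar}
We have $\Var\eta=O(1/s)$ and $\varepsilon=O(1/s^2)$.
\end{cla}

\begin{proof}
Put $X=\sum_i\xi_i$. Lemma~\ref{lemconc} and convexity give $\E e^{X/(2s)}\le e^s$. If $X>8s^2$, then $X^2\le32s^2e^{X/(4s)}\le32s^2e^{X/(2s)-2s}$. So for any event $A$ and $p\in\{1,2\}$,
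\begin{equation}\label{eqtail}
\E[X^p\one_A]\le(8s^2)^p\,\Pp[A]+32s^2e^{-s}.
\end{equation}

Let $B$ be the event that $|\xi_i-\E\xi_i|\ge8D$ for some $i$. By Lemma~\ref{lemconc}, $\Pp[B]\le2s^{-7}$. Suppose that $B$ does not occur. Take $I$ as in \eqref{eqhall} and put $b=s-|I|$, so that $\xi_i\le t-b$ for all $i\in I$. For $j=\max I$ we have $\xi_j<|I|\le j$, which forces $j\in L$. Then $t-b\ge\xi_j>t-8D$, so $b<8D$. At most $b$ indices of $L$ lie outside $I$, and hence
$$Y:=\sum_{i\in L}(\xi_i-t)\le b(8D+1)-(|L|-b)b\le-b.$$
If $\eta\ge s$, then $I\ne[s]$ and $b\ge1$. Thus $Y\le-\one_{\eta\ge s}$ outside $B$. On the other hand, $\E Y>0$, and $Y\le X$ always. Together with \eqref{eqtail}, this gives
$$\Pp[\eta\ge s]\le\Pp[B]+\E[X\one_B]=O(s^{-5}).$$
Since $\eta\le X$, a second use of \eqref{eqtail} yields
\[\Var\eta+(t+\varepsilon)\varepsilon=\E[\eta(\eta-t)]\le\E[X^2\one_{\eta\ge s}]=O(1/s).\qedhere\]
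\end{proof}

Apply Lemma~\ref{lemround} to $g=\one_\U$. We obtain an integer-valued additive function $z$ with
\begin{equation}\label{eqclose}
\sum_x|g(x)-z(x)|=O(n^{k-1}/s).
\end{equation}
The integer $z(\M)$ does not depend on $\M$. By \eqref{eqclose} it is within $O(1/s)$ of $\E\eta=t+\varepsilon$, so it equals $t$. Hence $\sum_xz(x)=tn^{k-1}<|\U|=\sum_xg(x)$, and there is a tuple $F$ with
$$z(F)\le g(F)-1\le0.$$

We show that a typical perfect matching through $F$ contradicts \eqref{eqhall}. Let $\Q$ be the set of tuples disjoint from $F$, which is a copy of $[n-1]^k$, and let $\M'$ be a uniformly random perfect matching in $\Q$. Since $\M'\cup\{F\}$ is a perfect matching in $[n]^k$, we always have
\begin{equation}\label{eqz}
z(\M')=t-z(F)\ge t.
\end{equation}

\begin{cla}\label{clagood}
With positive probability, both of the following hold.
\begin{enumerate}
\item We have $g=z$ on $\M'$, and $\F_i\cap\M'=\U\cap\M'$ for every $i\in L$.
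\item We have $|\F_i\cap\M'|\ge i$ for every $i\notin L$.
\end{enumerate}
\end{cla}

\begin{proof}
For $i\in L$ we have $|\U\setminus\F_i|\le\varepsilon n^{k-1}$. By \eqref{eqclose} and Claim~\ref{clavar}, the first property therefore asks $\M'$ to avoid a set of $O(n^{k-1}/s)$ tuples. Each tuple lies in $\M'$ with probability at most $(n-1)^{1-k}$. By \eqref{eqrho}, the first property fails with probability $O(1/D)$.

Taking expectations in \eqref{eqz} gives $\sum_{x\in\Q}z(x)\ge t(n-1)^{k-1}=(t-\sigma)n^{k-1}$. Thus $\sum_{x\notin\Q}z(x)\le\sigma n^{k-1}$, and \eqref{eqclose} gives $|\U\setminus\Q|\le(\sigma+1)n^{k-1}$. So for $i\notin L$,
$$|\F_i\cap\Q|\ge(i+\Delta-\sigma-1)n^{k-1}\ge(i+8D)(n-1)^{k-1}.$$
Take a subfamily of $\F_i\cap\Q$ of size $\lceil(i+8D)(n-1)^{k-1}\rceil$. The expected size of its intersection with $\M'$ lies between $i+8D$ and $s$. By Lemma~\ref{lemconc}, applied in $\Q$, and the union bound, the second property fails with probability at most $2s^{-7}$.
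\end{proof}

Fix $\M'$ as in Claim~\ref{clagood} and put $\M=\M'\cup\{F\}$. By the claim and \eqref{eqz}, we have $|\F_i\cap\M|\ge t$ for $i\in L$ and $|\F_i\cap\M|\ge i$ for $i\notin L$. For nonempty $I\ne[s]$, the family $\F_{\max I}$ alone therefore has at least $|I|$ members in $\M$. For $I=[s]$, we have
$$|\U\cap\M|=z(\M')+g(F)=t-z(F)+g(F)\ge s.$$
So no $I$ satisfies \eqref{eqhall}. This contradiction proves Theorem~\ref{thmtr}.\qed

\section{Discussion}

The term $\sigma$ in Theorem~\ref{thmtr} is necessary, by the following example from \cite{KP}. Put $\mathcal H=[s-1]\times[n]^{k-1}$ and fix $F\notin\mathcal H$. Let $\F_1$ consist of the $\sigma n^{k-1}$ tuples of $\mathcal H$ that are not disjoint from $F$, and let every other family be $\mathcal H\cup\{F\}$. A rainbow matching would have to use $F$, which leaves no choice for $\F_1$. So the truncated sequence is not satisfying for $\Delta<\sigma-1$. For $s>s_0$ and all $n\ge s$ and $k$, the least admissible $\Delta$ is therefore $\sigma+O(\sqrt{s\log s})$. Its exact value, asked for in \cite{KP}, remains unknown.

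The first half of Conjecture~\ref{conj} also remains open for $n<8s^2$. In the proof of Theorem~\ref{thmap}, the quantity $n\mu_i$ may lose an amount of order $s/n$ to each player behind $i$, and this is the source of the quadratic bound. The following would be a natural next step.

\begin{pro}
Is there an absolute constant $K$ such that the sequence $in^{k-1}$ is satisfying for all $k$ and all $n\ge Ks$?
\end{pro}

\end{document}
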